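\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathbb{L}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Mean}{\mathbb{E}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathit{II}}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Nor}{Nor}

\begin{document}

\title{Short proofs of the asymptotic formulas for digital grey-scale images}
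\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Surface area and integrated mean curvature can be estimated from a blurred digital image by counting grey-values. Svane showed that suitable counts are asymptotically unbiased, by means of first and second order formulas for the volume of the set where a given configuration is observed. In this paper, we derive all these formulas from one elementary comparison lemma, based on the fact that thresholding a blurred subgraph amounts to taking a quantile. Neither support measures nor the implicit function theorem are used. The proofs also remove the boundedness and smoothness assumptions from the first order formula and the convexity assumption from the second order formula.
\end{abstract}

\section{Introduction}
This paper concerns local algorithms, which estimate a geometric quantity of a set $X\subseteq\R^d$ by counting pixel configurations in a digital image of $X$. When the pixel lattice is translated at random, the mean of such a count is proportional to the volume of the set of positions at which the configuration occurs. The bias in high resolution is therefore governed by the expansion of this volume in the lattice distance $a$.

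For grey-scale images blurred by a uniform point spread function (PSF), the first order term was found by Kiderlen and Rataj \cite[Theorem 2]{KR}. The main results of Svane \cite{S} are first order formulas for PSF's with compact and non-compact support \cite[Theorems 3.3 and 3.9]{S} and a second order formula with its weighted version \cite[Theorems 5.7 and 5.8]{S}. They lead to asymptotically unbiased estimators for surface area and integrated mean curvature.

The proofs in \cite{S} start from the Steiner formula for general closed sets \cite{HLW}. They then locate the point on each normal line where the grey-value crosses a threshold. This takes estimates of the grey-value differences between $X$ and several model sets, derivative bounds that turn these into distances, and, at second order, a monotonicity lemma, the implicit function theorem, and a study of minimizers over strictly convex sets. The later paper \cite{S2} shortens the passage from the technical lemmas to the formulas, but quotes the lemmas themselves. A different first order argument, for sets of finite perimeter, is given in \cite{ELT}. It requires a smooth kernel and a $C^1$ function of a single grey-value.

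The purpose of this paper is to show that these technical lemmas can be dispensed with. A grey-value is the probability that a random point lies in $X$. If $X$ is a subgraph, the crossing point is therefore a quantile, and moving the graph by $\eps$ moves the quantile by $\eps$. An approximation of the boundary is thus already an approximation of the crossing point.

\subsection{Results and applications}
Lemma \ref{compare} makes this observation precise. Applied to the tangent plane, it gives the first order formula, Theorem \ref{first}, for compact and non-compact support at once. Applied to the osculating paraboloid, it gives the second order formula, Theorem \ref{second}. The weighted version, Theorem \ref{weighted}, follows by integrating over the threshold. These results contain the four theorems of \cite{S} in full, see Remarks~\ref{dict1} and~\ref{dict2}. Beyond basic measure theory, we quote only the area and coarea formulas and the standard differential geometry of $r$-regular sets. The asymptotically unbiased estimators are recovered in Sections \ref{app1} and \ref{app2}.

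Several of the ingredients are known. The plan of integrating along normal lines and applying dominated convergence is that of \cite{KR,S}, see also \cite{KW}. A comparison with translated halfspaces is one step in the proof of \cite[Theorem 3.3]{S}, and the paraboloid is also used in \cite{S}. Lemma \ref{tube} is the first order part of the Steiner formula, proved by the usual method of integrating over the normal bundle \cite{Z,HLW}. The link between thresholding and quantiles, and the displacement of a thresholded boundary by a weighted curvature, are familiar from threshold dynamics \cite{IPS,EGL}. The two steps of Lemma \ref{expand} are instances of the formula for the derivative of a quantile \cite{T} and of Danskin's theorem \cite{D}; we prove both directly.

\section{Grey-scale images and configurations}
Throughout, $X\subseteq\R^d$ is closed with non-empty boundary, $\Ha^k$ is Hausdorff measure, $B(R)$ is the closed ball of radius $R$ about $0$, and $\oplus$ is Minkowski addition. We put $t^+=\max\{t,0\}$, $\check S=-S$, and $h(S,n)=\sup_{s\in S}\langle s,n\rangle$. When a unit vector $n$ is given, we write $y=y_\perp+y_nn$ with $y_\perp\in n^\perp$. An interval $(w,b)$ is empty if $w\ge b$.

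\subsection{The image model}
A PSF is a probability density $\rho$ on $\R^d$. If $Z$ is a random vector with density $\rho$, the grey-value at $y$ in resolution $a^{-1}$ is
\begin{equation*}
\theta_a^{X,\rho}(y)=a^{-d}\int_X\rho(a^{-1}(z-y))\,dz=\Prob(y+aZ\in X).
\end{equation*}
It is continuous in $y$, since translation is continuous in $L^1$. The halfspace $\{y_n\le0\}$ has the grey-value profile $\theta_n(t)=\Prob(-Z_n\ge t)$, which is continuous and non-increasing with limits $1$ and $0$.

A \emph{level} is a half-line $U=(\beta,\infty)$ or $U=[\beta,\infty)$ that contains $1$ but not $0$. The corresponding quantile of a real random variable $T$ is
\begin{equation*}
q_U(T)=\sup\{t\in\R\mid\Prob(T\ge t)\in U\}.
\end{equation*}
By monotonicity,
\begin{equation}\label{quantile}
\Prob(T\ge t)\in U\ \text{ for }t<q_U(T),\qquad \Prob(T\ge t)\notin U\ \text{ for }t>q_U(T).
\end{equation}
We put $\varphi^\rho(U,n)=q_U(-Z_n)$, and write $\varphi(\beta,n)$ for this if $U=(\beta,\infty)$ and $\rho$ is understood.

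\begin{definition}
The pair $(\rho,U)$ is admissible if $\rho$ has compact support, or if $\beta\in(0,1)$ and, for every $n\in S^{d-1}$, the equation $\theta_n(t)=\beta$ has only one solution.
\end{definition}
In the latter case, the solution is $\varphi^\rho(U,n)$.

\subsection{Configurations}\label{config}
Fix disjoint non-empty finite index sets $I$ and $J$, an admissible pair $(\rho_k,U_k)$ for each $k\in I\cup J$, and non-empty compact sets $B_i,W_j\subseteq\R^d$ for $i\in I$, $j\in J$. This configuration is observed on the Borel set
\begin{equation*}
E_a=\bigcap_{i\in I}\{y\mid\theta_a^{X,\rho_i}(y+aB_i)\subseteq U_i\}\cap\bigcap_{j\in J}\{y\mid\theta_a^{X,\rho_j}(y+aW_j)\cap U_j=\emptyset\}.
\end{equation*}

Let $\cB$ be the disjoint union of the compact spaces $\{(\rho_i,U_i)\}\times B_i$, and $\cW$ that of the $\{(\rho_j,U_j)\}\times W_j$. An element $p=(\rho,U,s)$ of $\cB$ or $\cW$ is called a \emph{test}. Put $Z^p=s+Z$, where $Z$ has density $\rho$. We call a point $y$ \emph{$p$-black} if $\Prob(y+aZ^p\in X)\in U$, and \emph{$p$-white} otherwise. Thus $E_a$ consists of the points that are $p$-black for all $p\in\cB$ and $p$-white for all $p\in\cW$.

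For $n\in S^{d-1}$, define
\begin{equation*}
\tau_0(p)=q_U(-Z^p_n)=\varphi^\rho(U,n)-s_n
\end{equation*}
and
\begin{equation}\label{bw}
\begin{split}
b=b(n)&=\min_{\cB}\tau_0=\min_{i\in I}\{\varphi^{\rho_i}(U_i,n)-h(B_i,n)\},\\
w=w(n)&=\max_{\cW}\tau_0=\max_{j\in J}\{\varphi^{\rho_j}(U_j,n)+h(\check W_j,n)\}.
\end{split}
\end{equation}

Fix $D>1$ so large that, for every test, $\Prob(|Z^p|>D-1)$ is zero if $\rho$ has compact support and less than $\min\{\beta,1-\beta\}$ otherwise. In both cases,
\begin{equation*}
\Prob(|Z^p|\le D-1)\in U,\qquad\Prob(|Z^p|>D-1)\notin U.
\end{equation*}
Hence $|\tau_0|\le D-1$. Moreover, a point at distance more than $aD$ from $\partial X$ is black for all tests or white for all tests, so that $E_a\subseteq\partial X\oplus B(aD)$.

\subsection{Comparison with a subgraph}
Given $x\in\partial X$ and $n\in S^{d-1}$, consider the rescaled section
\begin{equation*}
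S_a(x)=\{t\in[-D,D]\mid x+atn\in E_a\}.
\end{equation*}
In the later sections, $n$ is always the outer normal at $x$.

\begin{lemma}\label{compare}
Let $a,\eps>0$ and $R\ge2D$, and let $g:n^\perp\to\R$ be continuous with
\begin{equation}\label{sandwich}
y_n\le g(y_\perp)-\eps\ \Longrightarrow\ x+ay\in X\ \Longrightarrow\ y_n\le g(y_\perp)+\eps
\end{equation}
for all $y\in B(R)$. Put
\begin{equation*}
T_p=g(Z^p_\perp)-Z^p_n,\qquad\tau(p)=q_U(T_p),\qquad\eta_p=\Prob(|Z^p|>R-D).
\end{equation*}
Suppose that every test satisfies $|\tau(p)|\le D$ and
\begin{equation}\label{tail}
\Prob(T_p\ge\tau(p)-\eps)-\eta_p\in U,\qquad\Prob(T_p\ge\tau(p)+\eps)+\eta_p\notin U.
\end{equation}
Then the symmetric difference of $S_a(x)$ and the interval $(\sup_{\cW}\tau,\inf_{\cB}\tau)$ has length at most $8\eps$.
\end{lemma}

If $\rho$ has compact support, then $\eta_p=0$, so \eqref{tail} holds automatically by \eqref{quantile}.

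\begin{proof}
Let $|t|\le D$. Outside an event of probability $\eta_p$, we may insert $y=tn+Z^p$ in \eqref{sandwich}. This gives
\begin{equation*}
\Prob(T_p\ge t+\eps)-\eta_p\le\Prob(x+atn+aZ^p\in X)\le\Prob(T_p\ge t-\eps)+\eta_p.
\end{equation*}
By \eqref{tail}, the point $x+atn$ is $p$-black if $t\le\tau(p)-2\eps$ and $p$-white if $t\ge\tau(p)+2\eps$. So if $t$ is at distance more than $2\eps$ from both $\sup_\cW\tau$ and $\inf_\cB\tau$, then $t\in S_a(x)$ exactly when $\sup_\cW\tau<t<\inf_\cB\tau$.
\end{proof}

\section{The first order formula}
We first recall the class of gentle sets from \cite{KR}. Let $\xi(y)$ be the point of $\partial X$ nearest to $y$ whenever it is unique, which is the case for almost all $y$. The normal bundle $\Nor(\partial X)$ consists of the pairs $(x,u)\in\partial X\times S^{d-1}$ with $\xi(x+tu)=x$ for some $t>0$.

\begin{definition}
The set $X$ is gentle if the following conditions hold:
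\begin{itemize}
\item[(i)] Bounded Borel subsets of $\Nor(\partial X)$ have finite $\Ha^{d-1}$-measure.
\item[(ii)] $\Ha^{d-1}$-almost every $x\in\partial X$ belongs to two closed balls of positive radius, one contained in $X$ and one with interior disjoint from $X$.
\end{itemize}
\end{definition}

The balls in (ii) are tangent at $x$. After shrinking, they have a common radius $r=r(x)$ and centres $x-rn$ and $x+rn$, respectively, where $n=n(x)$ is the outer unit normal. Writing out the equations of the balls, we get
\begin{equation}\label{balls}
y_n\le-\frac{a|y|^2}{2r}\ \Longrightarrow\ x+ay\in X\ \Longrightarrow\ y_n\le\frac{a|y|^2}{2r}.
\end{equation}
Thus \eqref{sandwich} holds with $g=0$ whenever $aR^2\le2r\eps$.

\subsection{Integration along normal lines}
We use the area and coarea formulas in the following form \cite[Theorems 2.91 and 2.93]{AFP}. Call a set rectifiable if $\Ha^{d-1}$-almost all of it is covered by countably many Lipschitz images of $\R^{d-1}$. If $G$ is a rectifiable Borel set and $\cJ$ is the Jacobian of a linear map $\Psi$ on the approximate tangent spaces of $G$, then
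\begin{equation*}
\int_G\cJ\,d\Ha^{d-1}=\int\#(G\cap\Psi^{-1}(y))\,\Ha^{d-1}(dy).
\end{equation*}
If $\phi:\R^d\to\R$ is Lipschitz, then almost all its level sets are rectifiable, and $\int_G|\nabla\phi|\,d\Ha^d=\int_\R\Ha^{d-1}(G\cap\phi^{-1}(t))\,dt$ for every Borel set $G\subseteq\R^d$.

\begin{lemma}\label{tube}
Let $X$ be gentle and $A$ a bounded Borel set. Then $\Ha^{d-1}(\partial X\cap A)<\infty$, and as $\delta\to0$, uniformly over Borel sets $E\subseteq\partial X\oplus B(\delta)$,
\begin{equation*}
\Ha^d(E\cap\xi^{-1}(A))=\int_{\partial X\cap A}\int_{-\delta}^{\delta}\one_E(x+tn)\,dt\,\Ha^{d-1}(dx)+o(\delta).
\end{equation*}
\end{lemma}

\begin{proof}
The set $M=\Nor(\partial X)\cap(A\times S^{d-1})$ has finite measure, and its subsets $M_t=\{(x,u)\in M\mid\xi(x+tu)=x\}$ increase to $M$ as $t\downarrow0$. Let $\phi$ be the distance to $\partial X$. The linear map $\Psi_t(x,u)=x+tu$ takes $M_t$ bijectively onto $\phi^{-1}(t)\cap\xi^{-1}(A)$.

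For $(x,u),(x',u')\in M_{2t}$, adding $|x+2tu-x'|^2\ge4t^2$ and $|x'+2tu'-x|^2\ge4t^2$ gives $|x-x'|^2+2t\langle x-x',u-u'\rangle\ge0$, that is,
\begin{equation*}
|\Psi_t(x,u)-\Psi_t(x',u')|\ge t|u-u'|.
\end{equation*}
So $M_{2t}$ is a Lipschitz image of a subset of $\phi^{-1}(t)$, and hence $M$ is rectifiable.

If $x\in\partial X\cap A$ is as in (ii), the fibre of $M$ over $x$ is $\{(x,n),(x,-n)\}$. Indeed, the interiors of the two balls miss $\partial X$, while for $u\ne\pm n$ the open ball of radius $t$ about $x+tu$ meets both interiors and hence meets $\partial X$. In particular, $\Ha^{d-1}(\partial X\cap A)\le\Ha^{d-1}(M)<\infty$.

Let $\cJ_t$ be the Jacobian of $\Psi_t$ on $M$. Since $|\nabla\phi|=1$ almost everywhere outside $\partial X$, the coarea and area formulas give
\begin{equation*}
\Ha^d(E\cap\xi^{-1}(A))=\int_0^\delta\int_M\one_E(x+tu)\,\one_{M_t}\cJ_t\,d\Ha^{d-1}\,dt.
\end{equation*}
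As $t\downarrow0$, we have $\one_{M_t}\cJ_t\to\cJ_0$ boundedly, and hence in $L^1(M)$. Replacing $\one_{M_t}\cJ_t$ by $\cJ_0$ therefore costs $o(\delta)$, uniformly in $E$. By the area formula for $\Psi_0$, the inner integral then becomes $\int_{\partial X\cap A}(\one_E(x+tn)+\one_E(x-tn))\,\Ha^{d-1}(dx)$.
\end{proof}

\subsection{The formula for admissible PSF's}

\begin{theorem}\label{first}
Let $X$ be gentle and $A$ a bounded Borel set. For every configuration as in Subsection \ref{config}, with $b$ and $w$ given by \eqref{bw},
\begin{equation*}
\lim_{a\to0}a^{-1}\Ha^d(E_a\cap\xi^{-1}(A))=\int_{\partial X\cap A}(b(n)-w(n))^+\,d\Ha^{d-1}.
\end{equation*}
\end{theorem}

\begin{proof}
Lemma \ref{tube} with $\delta=aD$ gives
\begin{equation*}
a^{-1}\Ha^d(E_a\cap\xi^{-1}(A))=\int_{\partial X\cap A}\Ha^1(S_a(x))\,\Ha^{d-1}(dx)+o(1).
\end{equation*}
The integrand is at most $2D$, so it suffices to show that it tends to $(b-w)^+$ for each $x$ as in (ii).

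Fix $\eps>0$ and take $g=0$ in Lemma \ref{compare}, so that $\tau=\tau_0$. Condition \eqref{tail} needs checking only if $\rho$ has non-compact support. Its two probabilities are then
\begin{equation*}
\theta_n(\varphi^\rho(U,n)-\eps)>\beta\qquad\text{and}\qquad\theta_n(\varphi^\rho(U,n)+\eps)<\beta,
\end{equation*}
by admissibility. There are finitely many pairs $(\rho,U)$, and $\sup_p\eta_p\to0$ as $R\to\infty$, so \eqref{tail} holds for all tests once $R$ is large. For this $R$ and all small $a$, \eqref{balls} gives \eqref{sandwich}. Hence $|\Ha^1(S_a(x))-(b-w)^+|\le8\eps$ for all small $a$.
\end{proof}

\begin{remark}\label{dict1}
With $U_i=(\beta_i,\infty)$ and $U_j=(\omega_j,\infty)$, this is the formula of \cite[Theorems 3.3 and 3.9]{S}. The first of these assumes compact support. The second assumes that the thresholds lie in $(0,1)$ and that each $\theta_n$ is $C^1$ with non-zero derivative where it equals the threshold. Either assumption implies admissibility. The boundedness of the PSF's, required in both, is not needed. Closed levels give the variants in \cite[Remark 3.4]{S} and \cite[Theorem 2]{KR}.
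\end{remark}

\section{Application to surface area}\label{app1}
Let $\La$ be a lattice whose fundamental cell has volume $1$, and let $c$ be uniformly distributed in the cell. The mean number of points of $a(\La+c)$ in a Borel set $E$ is $a^{-d}\Ha^d(E)$. Let $N^a_{(\beta,\omega]}$ count the points of $a(\La+c)$ with grey-value in $(\beta,\omega]$. Theorem \ref{first} with $A=\partial X$ and $B_i=W_j=\{0\}$ yields the surface area estimator of \cite[Subsection 4.2]{S}:

\begin{corollary}
Let $X$ be compact and gentle and $0<\beta<\omega<1$. If $\rho$ is admissible with both $(\beta,\infty)$ and $(\omega,\infty)$, then
\begin{equation*}
\lim_{a\to0}a^{d-1}\Mean N^a_{(\beta,\omega]}=\int_{\partial X}(\varphi(\beta,n)-\varphi(\omega,n))\,d\Ha^{d-1}.
\end{equation*}
If $\rho$ is rotation invariant, the integrand is a positive constant, and dividing by it gives an asymptotically unbiased estimator for $\Ha^{d-1}(\partial X)$.
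\end{corollary}

\section{The second order formulas}
From now on $d>1$, and the boundary is assumed to be more regular:

\begin{definition}
The set $X$ is $r$-regular if the two balls in (ii) exist at every $x\in\partial X$ and can be taken with the fixed radius $r>0$.
\end{definition}

The following facts about $r$-regular sets are standard \cite{F}. The boundary is a $C^1$ hypersurface, and $n$ is Lipschitz, hence differentiable almost everywhere. The second fundamental form $\II(z)=\langle d_xn(z),z\rangle$, $z\in n^\perp$, has eigenvalues $k_1,\dots,k_{d-1}\in[-r^{-1},r^{-1}]$. The map $(x,t)\mapsto x+tn(x)$ is a bijection from $\partial X\times(-r,r)$ onto the open $r$-neighbourhood of $\partial X$, with Jacobian $\prod_l(1+tk_l)$ and $\xi(x+tn)=x$.

For a continuous PSF $\rho$ with compact support, $\theta_n'(t)=-\int_{n^\perp}\rho(z-tn)\,dz$. We call $\beta\in(0,1)$ \emph{regular} if, for all $n$, this derivative is non-zero whenever $\theta_n(t)=\beta$. Then $\varphi=\varphi^\rho(U,n)$ is the only such $t$, for both levels $U$ with endpoint $\beta$. For a test $p=(\rho,U,s)$ of this kind and a point $x$ where $n$ is differentiable, define
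\begin{equation*}
m=\int_{n^\perp}\rho(z-\varphi n)\,dz>0,\qquad\psi(p)=-\frac1{2m}\int_{n^\perp}\II(z+s_\perp)\rho(z-\varphi n)\,dz.
\end{equation*}
If all tests are of this kind, $\psi$ is continuous on $\cB$ and $\cW$, and we put
\begin{align*}
b_1&=\min\{\psi(p)\mid p\in\cB,\ \tau_0(p)=b\},\\
w_1&=\max\{\psi(p)\mid p\in\cW,\ \tau_0(p)=w\}.
\end{align*}

\begin{lemma}\label{expand}
In this situation, let $T_p=-\frac a2\II(Z^p_\perp)-Z^p_n$ and $\tau_a(p)=q_U(T_p)$. Then $\tau_a=\tau_0+a\psi+o(a)$ uniformly over all tests, and
\begin{equation*}
\inf_\cB\tau_a=b+ab_1+o(a),\qquad\sup_\cW\tau_a=w+aw_1+o(a).
\end{equation*}
\end{lemma}

\begin{proof}
Since $\beta=\Prob(Z_n\le-\varphi)$ and $\rho$ is uniformly continuous with compact support,
\begin{align*}
\Prob(T_p\ge\tau_0(p)+a\lambda)-\beta&=\int_{n^\perp}\int_0^{-a(\lambda+\frac12\II(z+s_\perp))}\rho(z+(t-\varphi)n)\,dt\,dz\\
&=am(\psi(p)-\lambda)+o(a),
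\end{align*}
uniformly in $p$ and in bounded $\lambda$. Let $\delta>0$. Taking $\lambda=\psi(p)\pm\delta$ shows that $|\tau_a-\tau_0-a\psi|\le a\delta$ for all small $a$, which is the first claim.

Clearly $\min_\cB(\tau_0+a\psi)\le b+ab_1$. On the compact set $\{p\in\cB\mid\psi(p)\le b_1-\delta\}$, the function $\tau_0-b$ is positive, hence bounded away from $0$. For small $a$, the inequality $\tau_0+a\psi\ge b+a(b_1-\delta)$ therefore holds on this set, and it is trivial on the rest of $\cB$. This proves the formula for $\cB$. Changing signs gives the one for $\cW$.
\end{proof}

\begin{theorem}\label{second}
Let $X$ be $r$-regular and $A$ a bounded Borel set. Consider a configuration in which each $\rho_k$ is continuous with compact support and the endpoint of $U_k$ is regular for $\rho_k$. Then
\begin{align*}
\Ha^d(E_a\cap\xi^{-1}(A))={}&a\int_{\partial X\cap A}(b-w)^+\,d\Ha^{d-1}\\
&+a^2\int_{\partial X\cap A}\big(\tfrac12(b^2-w^2)\tr\II+b_1-w_1\big)\one_{\{b>w\}}\,d\Ha^{d-1}\\
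&+a^2\int_{\partial X\cap A}(b_1-w_1)^+\one_{\{b=w\}}\,d\Ha^{d-1}+o(a^2).
\end{align*}
\end{theorem}

\begin{proof}
For $aD<r$, the left hand side equals $a\int_{\partial X\cap A}\int_{S_a(x)}\prod_l(1+atk_l)\,dt\,d\Ha^{d-1}$. Subtracting the first order term and dividing by $a^2$ leaves
\begin{equation}\label{rest}
\int_{\partial X\cap A}\bigg(\frac{\Ha^1(S_a(x))-(b-w)^+}{a}+\tr\II\int_{S_a(x)}t\,dt\bigg)\Ha^{d-1}(dx)+O(a).
\end{equation}
By \eqref{balls}, Lemma \ref{compare} applies at every $x$ with $g=0$, $R=2D$, and $\eps=2aD^2/r$. Thus
\begin{equation}\label{uniform}
\Ha^1\big(S_a(x)\mathbin{\triangle}(w,b)\big)\le16aD^2/r.
\end{equation}
So the integrand in \eqref{rest} is uniformly bounded, and its second term converges to $\frac12(b^2-w^2)\tr\II\,\one_{\{b>w\}}$.

For the first term, fix $x$ where $n$ is differentiable. Near $0$, the set $X-x$ is the subgraph $\{y_n\le\gamma(y_\perp)\}$ of a $C^1$ function with $\gamma(0)=0$ and $\nabla\gamma(0)=0$. The normal above $z\in n^\perp$ is proportional to $n-\nabla\gamma(z)$, so $\nabla\gamma(z)=-d_xn(z)+o(|z|)$, and integration gives $\gamma(z)=-\frac12\II(z)+o(|z|^2)$. Hence \eqref{sandwich} holds with $g=-\frac a2\II$, $R=2D$, and some $\eps=o(a)$. For this $g$ we have $\tau=\tau_a$, and $|\tau_a|\le D$ for small $a$. Lemmas \ref{compare} and \ref{expand} now give
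\begin{equation*}
\Ha^1(S_a(x))=\big(b-w+a(b_1-w_1)\big)^++o(a).
\end{equation*}
The first term in \eqref{rest} thus tends to $b_1-w_1$ if $b>w$, to $(b_1-w_1)^+$ if $b=w$, and to $0$ if $b<w$. Dominated convergence completes the proof.
\end{proof}

We next allow a weight function. Write $\psi(\alpha)$ for the value of $\psi$ at the test $(\rho,(\alpha,\infty),0)$.

\begin{theorem}\label{weighted}
Let $X$ be compact and $r$-regular, and let $\rho$ be continuous with compact support. Let $0<\beta<\omega<1$, with all points of $[\beta,\omega]$ regular. Suppose $f:[0,1]\to\R$ vanishes outside $[\beta,\omega]$ and is $C^1$ with bounded derivative on $(\beta,\omega)$, and let $f_+(\beta)$ and $f_-(\omega)$ be its limits from within this interval. Then
\begin{align*}
\int_{\R^d}f\circ\theta_a^{X,\rho}\,d\Ha^d={}&a\int_{\partial X}\int_\R f(\theta_n(t))(1+at\tr\II)\,dt\,d\Ha^{d-1}\\
&+a^2\int_{\partial X}\big(f_+(\beta)\psi(\beta)-f_-(\omega)\psi(\omega)\big)\,d\Ha^{d-1}\\
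&-\frac{a^2}2\int_{\partial X}\int_{\varphi(\omega,n)}^{\varphi(\beta,n)}f'(\theta_n(t))\int_{n^\perp}\II(z)\rho(z-tn)\,dz\,dt\,d\Ha^{d-1}\\
&+o(a^2).
\end{align*}
\end{theorem}

\begin{proof}
We apply Theorem \ref{second} with $A=\partial X$, one index in each of $I$ and $J$, and $B_i=W_j=\{0\}$. For $U_i=[\alpha,\infty)$ and $U_j=(\alpha,\infty)$ with $\alpha$ regular, we have $b=w$ and $b_1=w_1$, so $\{\theta_a^{X,\rho}=\alpha\}$ has volume $o(a^2)$. We may therefore assume $f(\beta)=0$ and $f(\omega)=f_-(\omega)$. Then
\begin{equation*}
f=\int_{[\beta,\omega)}\one_{(\alpha,\omega]}\,\sigma(d\alpha),\qquad\sigma(d\alpha)=f_+(\beta)\delta_\beta(d\alpha)+f'(\alpha)\,d\alpha,
\end{equation*}
where $\delta_\beta$ is the Dirac measure. The finite signed measure $\sigma$ has total mass $f_-(\omega)$.

For $U_i=(\alpha,\infty)$ and $U_j=(\omega,\infty)$ with $\alpha\in[\beta,\omega)$, Theorem \ref{second} says that the volume of $\{\alpha<\theta_a^{X,\rho}\le\omega\}$ is
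\begin{equation}\label{layer}
\int_{\partial X}\bigg(a\int_\R\one_{(\alpha,\omega]}(\theta_n(t))(1+at\tr\II)\,dt+a^2(\psi(\alpha)-\psi(\omega))\bigg)d\Ha^{d-1}+o(a^2).
\end{equation}
The remainder is $O(a^2)$ uniformly in $\alpha$ by \eqref{rest} and \eqref{uniform}, because $D$ does not depend on the levels. By dominated convergence, we may thus integrate \eqref{layer} against $\sigma$. The substitution $\alpha=\theta_n(t)$ in $\int_\beta^\omega f'(\alpha)\psi(\alpha)\,d\alpha$ gives the stated formula.
\end{proof}

\begin{remark}\label{dict2}
In \cite[Theorem 5.7]{S}, our $b$, $w$, and $\psi(p)$ are denoted by $t^H_-(0,\beta;B)$, $t^H_+(0,\omega;W)$, and $\psi^{Q,\rho}(\beta;s)$. The sets $B_i$ and $W_j$ are there assumed strictly convex. Each index attaining an extremum in \eqref{bw} then contributes a single support point to $b_1$ or $w_1$, and Theorem \ref{second} becomes the formula stated there. Theorem \ref{weighted} is \cite[Theorem 5.8]{S}, whose measures $\mu_n$ and $\nu_n$ on $(0,1)$ are the images of $dt$ and $t\,dt$ under $\theta_n$.
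\end{remark}

\section{Application to integrated mean curvature}\label{app2}
Let $\rho$ be continuous and rotation invariant with compact support, and let $B(R_0)$ be the smallest ball about $0$ containing the support. Every hyperplane at distance less than $R_0$ from $0$ meets $\{\rho>0\}$, so all $\beta\in(0,1)$ are regular. The quantities $\varphi(\beta)=\varphi(\beta,n)$ and
\begin{equation*}
v(\beta)=\frac{\int_{n^\perp}|z|^2\rho(z-\varphi(\beta)n)\,dz}{(d-1)\int_{n^\perp}\rho(z-\varphi(\beta)n)\,dz}
\end{equation*}
do not depend on $n$. We recover the counting estimator of \cite[Subsection 6.3]{S}:

\begin{corollary}
Let $X$ be compact and $r$-regular and $\beta\in(0,\frac12)$. Then
\begin{equation*}
\lim_{a\to0}a^{d-2}\Mean\big(N^a_{(\beta,\frac12]}-N^a_{(\frac12,1-\beta]}\big)=\big(\varphi(\beta)^2-v(\beta)+v(\tfrac12)\big)\int_{\partial X}\tr\II\,d\Ha^{d-1}.
\end{equation*}
The constant factor is positive for all sufficiently small $\beta$.
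\end{corollary}

\begin{proof}
By symmetry, $\psi(\beta)=-\frac12v(\beta)\tr\II$, $\varphi(1-\beta)=-\varphi(\beta)$, and $v(1-\beta)=v(\beta)$. The formula follows by applying \eqref{layer} to both intervals. As $\beta\to0$, we have $\varphi(\beta)\to R_0$ and $0\le v(\beta)\le R_0^2-\varphi(\beta)^2\to0$, so the factor tends to $R_0^2+v(\frac12)>0$.
\end{proof}

\section{Discussion}
The proofs are short because Lemma \ref{compare} does not ask the grey-value of $X$ to cross the threshold at a single point. It only needs the colour to be known outside a small interval, and the length of that interval is controlled by the error made in approximating the boundary. Continuity of the PSF and regularity of the thresholds are used only for the paraboloid, where the grey-value is an explicit integral.

As in \cite{S}, the second order formulas are restricted to compactly supported PSF's, so the Gaussian is covered at first order only. To apply Lemma \ref{compare} to such PSF's at second order, one would have to let $R$ grow as $a\to0$ and control both the tail $\eta_p$ and the quadratic approximation on $B(R)$. We have not pursued this.

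\end{document}
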